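\documentclass[final,5p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\df}{\operatorname{df}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{On the Length of Collapsing Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the length of words that compress all finite automata at once, a problem going back to Sauer and Stone and to Margolis, Pin, and Volkov.
Over a fixed alphabet of $t$ letters, we show that the shortest word with minimum image in every $N$-state automaton has length $t^{N+O(\log^2N)}$.
For $n$-collapsing words, which must work in automata of every size, we improve the upper bound from $t^{n^2/2+O(n)}$ to $t^{2n+o(n)}$.
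Since the known lower bound is $t^n$, the true exponent is linear in $n$.
Both results rest on a nearly optimal bound for the time that random input needs to compress an automaton.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A word is \emph{$n$-collapsing} if it shrinks the state set by at least $n$ states in every finite automaton in which some word does so.

Sauer and Stone~\cite{SS} proved that such words exist, with a construction of doubly exponential length.
Margolis, Pin, and Volkov~\cite{MPV} reduced the length to $t^{n^2/2+O(n)}$ over $t$ letters, and observed a lower bound of $t^n$.
They also studied words that \emph{guarantee minimum image} on $N$ states, that is, words whose image is as small as possible in every $N$-state automaton.
For these they obtained the bounds $t^{N-1}$ and $O(t^{(N^2-N)/2})$.
The subject is surveyed in~\cite{APV}.
We know of no later improvement to the quadratic exponent for collapsing words.

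Our starting point is Nicol's recent construction of words whose reversals are much easier to separate than the words themselves~\cite{Nicol}.
Two steps of that construction are useful here.
The first is a diagonalization: a word containing a suitable factor for each transition table has minimum image in all tables simultaneously~\cite[Lemma~10]{Nicol}.
The second is to test whether an image shrinks by looking at two states at a time~\cite[Lemma~11]{Nicol}.
Section~2 applies these ideas to minimum images, Section~3 to collapsing words, and Section~4 to random input.

For fixed $t$, the diagonalization in~\cite{Nicol} already gives words of length $N^{O(N)}$ that guarantee minimum image, although that problem is not considered there.
We show that the correct length is $t^{N+o(N)}$.

For collapsing words there are infinitely many transition tables, so one factor per table is not available.
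We show that an automaton either behaves like one of polynomial size, or merges so many pairs of states that a pseudorandom product detects them.
This gives length $t^{2n+o(n)}$ and determines the exponent to within a factor of two.

Gusev~\cite{Gusev} showed that random input can need exponential time to synchronize an automaton.
Merging one pair at a time bounds this time by $t^{O(N^2)}$.
We prove the bound $t^{N-1}2^{O(\log^2N)}$, in which the first factor is optimal.

The theorem on random input is needed in both Sections~2 and~3; it is stated in the former and proved last.
Throughout, $\Sigma$ is an alphabet of $t\ge2$ letters, and an automaton is a finite set $Q$ with a map $q\mapsto qa$ for each $a\in\Sigma$.
The \emph{rank} of a word $w$ is $|Qw|$.
Its \emph{holes} are the elements of $H(w)=Q\setminus Qw$, and its \emph{deficiency} is $\df(w)=|H(w)|$.
The \emph{classes} of $w$ are the nonempty preimages of single states.
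We often use that $H(w)\subseteq H(uw)$, and that the deficiency of a word is at least that of each of its factors.
Words act linearly on row vectors $x\in\R^Q$ by $(xw)(q)=\sum_{pw=q}x(p)$.
Random words have independent uniform letters, logarithms are binary, and implied constants are absolute unless $t$ is said to be fixed.

\section{Minimum images}

Call an automaton \emph{$n$-compressible} if some word has deficiency at least $n$.
Let $m(N,t)$ be the least length of a word that has minimum rank in every $N$-state automaton over $\Sigma$.

The following theorem is proved in Section~\ref{sec:random}.

\begin{theorem}
\label{thm:random}
There is an absolute constant $c_0$ with the following property.
If $n\ge1$ and an $N$-state automaton is $n$-compressible, then a random word of length at least
\[
t^n\,2^{c_0\log^2N}
\]
has deficiency at least $n$ with probability at least $1/2$.
\end{theorem}

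We use it in the diagonalization of~\cite{Nicol}.
Instead of giving each table its own factor, we let each factor serve half of the tables, as is done for universal traversal sequences~\cite{AKLLR}.

\begin{proposition}
\label{prop:diagonal}
For $1\le n<N$, there is a word $z$ of length at most $t^{n+1}2^{O(\log^2N)}$ such that, in every automaton with at most $N$ states,
\[
\df(z)\ge\min\bigl\{n,\ \max_w\df(w)\bigr\}.
\]
\end{proposition}

\begin{proof}
Adding states fixed by all letters changes no deficiency, so it suffices to consider the $N^{tN}$ tables on $N$ states.
Let $z$ be a product of $\lceil tN\log N\rceil+1$ independent random words of length $\lceil t^n2^{c_0\log^2N}\rceil$.
For a given table, each factor has the required deficiency with probability at least $1/2$, by Theorem~\ref{thm:random}.
Thus $z$ fails for that table with probability less than $N^{-tN}$, and some $z$ fails for none.
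\end{proof}

\begin{theorem}
\label{thm:minimum}
For every $N\ge2$,
\[
t^{N-1}+N-2\le m(N,t)\le t^N2^{O(\log^2N)}.
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:diagonal} with $n=N-1$.

The lower bound is known~\cite{MPV}, and we recall the argument.
For $v\in\Sigma^{N-1}$, the minimal automaton of $\Sigma^*v\Sigma^*$ has $N$ states, one of which is a sink.
A word has rank $1$ in this automaton exactly when it contains $v$.
A word guaranteeing minimum image therefore contains all $t^{N-1}$ words of length $N-1$.
\end{proof}

The same bounds apply to words that reset every synchronizing $N$-state automaton.
The automaton in the proof also shows that the factor $t^n$ in Theorem~\ref{thm:random} is necessary, since a random word of length $L$ contains a given word of length $n$ with probability at most $Lt^{-n}$.

\section{Collapsing words}

Let $c(n,t)$ be the least length of a word that has deficiency at least $n$ in every $n$-compressible automaton over $\Sigma$.

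\begin{theorem}
\label{thm:collapsing}
For every $n\ge1$,
\[
t^n+n-1\le c(n,t)\le t^{2n}\,2^{O(\log^3(tn))}.
\]
\end{theorem}

The lower bound follows from $c(n,t)\ge m(n+1,t)$; indeed, the automata in the preceding proof with $N=n+1$ are $n$-compressible, which gives it directly.

For the upper bound, we follow the holes of the prefixes of the word $z$ from Proposition~\ref{prop:diagonal}.
If they stay in a certain set of polynomial size, the automaton can be truncated to that set, and $z$ itself works.
Otherwise, some prefix $v$ has a hole that can move freely.
A random product of letters and copies of $v$ then has large deficiency, and we replace this product by a short list that does not depend on the automaton.

\subsection{Special and free states}

Our word will contain every letter.
In this subsection and the next, we therefore fix an $n$-compressible automaton in which every letter has deficiency less than $n$.

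Call a state $q$ \emph{special} if, for some letter $a$, either $q$ does not have exactly one $a$-preimage, or $qa$ has more than one.
Let $Z$ be the set of special states.
A word of deficiency $d$ has $d$ holes, at most $d$ classes that are not singletons, and at most $2d$ states in those classes.
Hence $|Z|\le4tn$.

If $q\notin Z$, then $q$ is the only $a$-preimage of $qa$.
Thus holes move along paths that avoid $Z$:
\begin{equation}
\label{eq:move}
q\in H(v)\setminus Z\quad\Longrightarrow\quad qa\in H(va).
\end{equation}

Put
\[
V=8n^2,\qquad \ell=4tV^2.
\]
Call $q$ \emph{free} if the path from $q$ along a random word of length $\ell$, including its endpoints, meets $Z$ with probability at most $1/4$.
No special state is free.

\begin{lemma}[Most states are free]
\label{lem:free}
At most $16tn(\ell+1)$ states are not free.
\end{lemma}

\begin{proof}
Fix a word of length $\ell$.
The states whose paths first meet $Z$ at time $i$ are mapped injectively into $Z$ by the prefix of length $i$.
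So at most $(\ell+1)|Z|$ paths meet $Z$.
Averaging over the word shows that at most $4(\ell+1)|Z|$ states are not free.
\end{proof}

\begin{lemma}[A free hole escapes]
\label{lem:escape}
Let $q$ be a free state that is a hole of some word, and let $C\subseteq Q$ have at most $V$ states.
With probability at least $1/4$, the path from $q$ along a random word of length $\ell$ avoids $Z$ and contains a state outside $C$.
\end{lemma}

\begin{proof}
We may assume that $q\in C$.
Let $C'$ consist of the states reachable from $q$ by paths inside $C\setminus Z$.
By~\eqref{eq:move}, each of them is a hole of some word.
Every letter is injective on $C'$, so it would permute any subset of $C'$ closed under $\Sigma$, and the states of such a subset could never be holes.
Hence it is possible to leave $C'$ from each of its states.

Form a digraph on $C'\cup\{*\}$ by redirecting to $*$ every transition that leaves $C'$.
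For each letter $a$ and each $p\in C'$ with no $a$-preimage in $C'$, add an edge from $*$ to $p$.
This digraph is Eulerian and strongly connected, with $e\le2tV$ edges.
The random walk on it has expected return time $e/\deg p$ at a vertex $p$.
Conditioning on the first step shows that, for each edge $p\to p'$, the expected time to reach $p$ from $p'$ is at most $e$.
Applying this along a shortest path from $*$ to $q$ bounds the expected time to reach $*$ from $q$ by $2tV^2=\ell/2$.

Thus the path from $q$ leaves $C'$ within $\ell$ steps with probability at least $1/2$.
It meets $Z$ with probability at most $1/4$.
If it leaves $C'$ and avoids $Z$, then it leaves $C$.
\end{proof}

For a word $v$, let $\Gamma(v)$ be the list consisting of $t$ copies of $v$ and $\ell$ copies of each letter.
Let $k$ be the least integer with
\[
2^k\ge96n^2(\ell+1)^2,
\]
so that $k=O(\log(tn))$.

\begin{lemma}[Accumulating holes]
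\label{lem:accumulate}
If $v$ has a free hole, then a product of $2^k$ independent uniform entries of $\Gamma(v)$ has deficiency at least $4n^2$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $q$ be a free hole of $v$.
Reveal the product from right to left, in blocks of $\ell+1$ entries.
Suppose that the part $u$ revealed so far has $\df(u)<4n^2$.
Let $C$ be the union of the classes of $u$ that are not singletons, so $|C|\le V$.
If the next block $b$ has a hole $p\notin C$, then $pu$ is a hole of $bu$ but not of $u$, and $\df(bu)>\df(u)$.

Put $\rho=1/(\ell+1)$.
For $0\le i\le\ell$, the block ends with a copy of $v$ followed by exactly $i$ letters with probability $\rho(1-\rho)^i\ge\rho/3$.
These events are disjoint, and the $i$ letters form a random word $g$.
Let $\pi_i$ be the probability that the path from $q$ along $g$ avoids $Z$ and ends outside $C$.
When this happens, $qg\in H(vg)\subseteq H(b)$ by~\eqref{eq:move}.
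Lemma~\ref{lem:escape} gives $\sum_i\pi_i\ge1/4$, so the block increases the deficiency with probability at least $\rho/12$.

The expected number of blocks needed to reach deficiency $4n^2$ is therefore at most $48n^2(\ell+1)$.
Markov's inequality finishes the proof.
\end{proof}

\subsection{Truncation}

\begin{lemma}[Restricting the state set]
\label{lem:truncate}
Let $Z\subseteq C\subseteq Q$.
There is an automaton with state set $C$ whose hole sets $H'$ satisfy $H'(w)=H(w)$ whenever all prefixes of $w$, including $w$, have their holes in $C$.
\end{lemma}

\begin{proof}
In the new automaton, let $a$ send $p\in C$ to the first of $pa,pa^2,\ldots$ that lies in $C$.
Such a state exists, since either $p$ lies on an $a$-cycle, or its orbit enters an $a$-cycle at a special state.

The empty word has no holes.
Suppose that $H'(v)=H(v)$ and $H(va)\subseteq C$, and let $q\in C$.
In either automaton, $q$ is a hole of $va$ exactly when all its $a$-preimages are holes of $v$.
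If all $a$-preimages of $q$ in $Q$ lie in $C$, then they are also its preimages in the new automaton, and the two conditions agree.

Otherwise, $q$ has an $a$-preimage outside $C$.
That state is not a hole of $v$, so $q\notin H(va)$.
Each state outside $C$ has exactly one $a$-preimage.
Follow these preimages backward until reaching a state $p\in C$.
This must happen, because a cycle of preimages outside $C$ would contain $q$.
The new automaton sends $p$ to $q$, and $p$ is the only $a$-preimage of $pa\notin C$.
Since $pa\notin H(va)$, we have $p\notin H(v)=H'(v)$.
Hence $q\notin H'(va)$.
\end{proof}

\subsection{Counting merged pairs}

To derandomize Lemma~\ref{lem:accumulate}, we use repeated squaring along expanders~\cite{INW,RV}.
Hoza, Pyne, and Vadhan~\cite{HPV} used this method for permutation branching programs of unbounded width.
Our letters need not be permutations, and deficiency is not a linear quantity.
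We deal with both difficulties by counting the pairs of states that a word merges.

We need the following standard fact, obtained by taking powers of bounded-degree expanders~\cite{HLW}.
For every $s\ge1$ and $0<\lambda\le1/2$, there is a regular multigraph on $s$ vertices, of degree at most $\lambda^{-O(1)}$, whose normalized adjacency matrix is within $\lambda$ in operator norm of the matrix with all entries $1/s$.

Put
\[
\kappa=9n^2,\qquad \lambda=\kappa^{-2}(3\kappa)^{-k}.
\]
Let $\Gamma_0(v)=\Gamma(v)$.
Given $\Gamma_i(v)$, place such a graph on its entries, and let $\Gamma_{i+1}(v)$ contain the word $uu'$ for each directed edge $(u,u')$.
These lists do not depend on the automaton.
Each entry of $\Gamma_k(v)$ is a product of $2^k$ entries of $\Gamma(v)$, and
\begin{equation}
\label{eq:size}
|\Gamma_k(v)|\le t(\ell+1)\lambda^{-O(k)}=2^{O(\log^3(tn))}.
\end{equation}

\begin{lemma}[A short list suffices]
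\label{lem:list}
Suppose that, in some automaton, a product of $2^k$ independent uniform entries of $\Gamma(v)$ has deficiency at least $4n^2$ with probability at least $1/2$.
Then some entry of $\Gamma_k(v)$ has deficiency at least $n$.
\end{lemma}

\begin{proof}
Suppose not.
Every entry of $\Gamma_i(v)$ with $i\le k$ is a factor of an entry of $\Gamma_k(v)$, so all these words have deficiency less than $n$.

Let $f(w)$ be the number of ordered pairs of distinct states merged by $w$.
Let $P_w$ be the matrix of $w$, and put $x_w=\one P_w-\one$.
If $q$ has $c_q$ preimages under $w$, then $\sum_q(c_q-1)=0$, and so
\[
f(w)=\sum_qc_q(c_q-1)=\sum_q(c_q-1)^2=\|x_w\|^2.
\]
The holes contribute $\df(w)$ to the last sum, and the positive values of $c_q-1$ add up to $\df(w)$.
Hence
\begin{equation}
\label{eq:pairs}
\df(w)\le f(w)\le\df(w)^2+\df(w).
\end{equation}

We next express $f$ through operators whose norms do not depend on $|Q|$.
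Put
\[
A_w=\begin{pmatrix}1&x_w\\0&P_w\end{pmatrix}
\]
and
\[
G_w=A_wA_w^T-I=
\begin{pmatrix}f(w)&x_wP_w^T\\P_wx_w^T&P_wP_w^T-I\end{pmatrix}.
\]
Then $A_{uw}=A_uA_w$ and $G_{uw}=G_u+A_uG_wA_u^T$.
Consider the Euclidean space of pairs $(s,G)$, where $s\in\R$ and $G$ is a matrix with the Frobenius norm, and define
\[
\Phi_w(s,G)=(s,\ sG_w+A_wGA_w^T).
\]
It follows that $\Phi_{uw}=\Phi_u\Phi_w$, and $f(w)$ is one coordinate of $\Phi_w(1,0)$.

Suppose that $\df(w)<n$.
Every class of $w$ has at most $n$ states, so $\|P_w\|\le\sqrt n$.
Also $\|x_w\|\le n$ by~\eqref{eq:pairs}, and the squared Frobenius norm of $P_wP_w^T-I$ is $f(w)$.
Thus $\|A_w\|\le2n$, the Frobenius norm of $G_w$ is at most $4n^2$, and
\[
\|\Phi_w\|\le1+4n^2+4n^2\le\kappa.
\]

Let $E_i$ be the average of $\Phi_w$ over $\Gamma_i(v)$.
For unit vectors $\varphi,\psi$,
\[
\langle\varphi,\Phi_u\Phi_{u'}\psi\rangle
=\langle\Phi_u^*\varphi,\Phi_{u'}\psi\rangle.
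\]
Apply the expander bound to each coordinate on the right, and sum using Cauchy--Schwarz.
This gives
\[
\|E_{i+1}-E_i^2\|\le\lambda\kappa^2.
\]
Put $e_i=\|E_i-E_0^{2^i}\|$.
Then $e_0=0$, and whenever $e_i\le1$,
\[
e_{i+1}\le\lambda\kappa^2+(2\kappa+1)e_i\le\lambda\kappa^2+3\kappa e_i.
\]
By induction,
\[
e_i\le\lambda\kappa^2\sum_{j<i}(3\kappa)^j\le1\qquad(i\le k).
\]

Now $E_0^{2^k}$ is the mean of $\Phi_w$ for the independent product.
So the mean of $f$ for that product is within $1$ of its mean over $\Gamma_k(v)$.
By~\eqref{eq:pairs}, the first mean is at least $2n^2$ and the second is at most $n^2-n$, a contradiction.
\end{proof}

\subsection{Assembling the word}

We also use the theorem of Pin and Frankl~\cite{Pin83,Frankl}: every $n$-compressible automaton has a word of deficiency at least $n$ and length at most $n(n+1)(n+2)/6\le n^3$.

\begin{proof}[Proof of Theorem~\ref{thm:collapsing}]
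Put
\[
N=16tn(\ell+1)+2n^4=(tn)^{O(1)},
\]
and take $z$ from Proposition~\ref{prop:diagonal} for this $N$ and $n$.
Then $|z|\le t^n2^{O(\log^2(tn))}$.
Let $w$ be the concatenation of all letters, the word $z$, and all entries of $\Gamma_k(v)$ for all prefixes $v$ of $z$.
Each such entry has length at most $2^k|z|$, so~\eqref{eq:size} gives
\[
|w|\le t^{2n}2^{O(\log^3(tn))}.
\]

Fix an $n$-compressible automaton.
If a letter has deficiency at least $n$, then so does $w$; assume otherwise.
Let $y$ be a shortest word of deficiency at least $n$.
It has at most $n^3$ nonempty prefixes.
Each of them has fewer than $2n$ holes, since appending a letter adds fewer than $n$ to the deficiency.
Let $C$ consist of all these holes and all states that are not free.
Then $Z\subseteq C$, and $|C|\le N$ by Lemma~\ref{lem:free}.

Apply Lemma~\ref{lem:truncate} to $C$.
The truncated automaton satisfies $H'(y)=H(y)$, so it is $n$-compressible.
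By the choice of $z$, we have $|H'(z)|\ge n$.

If all prefixes of $z$ have their holes in $C$, then $H(z)=H'(z)$, and $\df(w)\ge\df(z)\ge n$.
Otherwise, some prefix $v$ has a hole outside $C$, and this hole is free.
By Lemmas~\ref{lem:accumulate} and~\ref{lem:list}, an entry of $\Gamma_k(v)$ has deficiency at least $n$.
That entry is a factor of $w$.
\end{proof}

\section{Random input}
\label{sec:random}

It remains to establish Theorem~\ref{thm:random}.

As in Friedman's work on road coloring~\cite{Friedman}, we weight the states by a stationary distribution and try to make the classes of a word equally heavy.
Once all classes are heavy, merging any two of them nearly doubles the largest weight.
Only $O(\log N)$ such stages can occur.
Each stage waits for a particular word of length at most $n$, and the main point is that these waiting times add rather than multiply.

Fix an $n$-compressible automaton with $N$ states, so that $1\le n<N$, and put
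\[
\tau=256N^4t^n.
\]
Let $P$ be the transition matrix of the walk driven by random letters.

\subsection{Hitting times}

In general, hitting times can be exponential in $N$.
They are exponential only in $n$ if random words have small deficiency.

\begin{lemma}[Fast hitting]
\label{lem:hitting}
Suppose that a random word of length $2\tau$ has deficiency less than $n$ with probability at least $1/2$.
Then there are disjoint, strongly connected sets $B_1,\ldots,B_s\subseteq Q$, each closed under $\Sigma$, with the following properties.
The expected time to reach their union from any state is at most $\tau$.
The expected time to reach any state of $B_i$ from any other is at most $\tau$.
\end{lemma}

\begin{proof}
Put $\eta=2/\tau$ and $\theta=1-\eta$.
Let $W$ be a random word whose length is $j\ge0$ with probability $\eta\theta^j$.
Let $\mu(q)$ be the expected number of preimages of $q$ under $W$.
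Then
\begin{equation}
\label{eq:mu}
\mu=\eta\one+\theta\mu P.
\end{equation}

Call $q$ \emph{light} if $\mu(q)<1/(4N)$, and \emph{heavy} otherwise.
With probability at least $3/4$, all light states are holes of $W$.
Since $|W|>2\tau$ has probability less than $1/8$, we have $\df(W)<n$ with probability at least $3/8$.
These two events intersect, so there are fewer than $n$ light states.

Let $B$ be the set of states reachable from heavy states.
Each $q\in B$ is reachable from a heavy state in at most $n-1$ steps.
By~\eqref{eq:mu}, one step reduces $\mu$ by a factor of at most $t/\theta$.
As $\theta^n\ge1/2$,
\begin{equation}
\label{eq:flow}
\frac{\theta\mu(q)}{t}\ge\frac1{8Nt^n}\qquad(q\in B).
\end{equation}

Fix $p\in B$, and let $h(q)$ be the probability that the path from $q$ along $W$ contains $p$.
Then $h(p)=1$, and $h=\theta Ph$ away from $p$.
In particular, $h-\theta Ph\ge0$ everywhere.
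Expanding the square and using~\eqref{eq:mu},
\[
\begin{aligned}
\sum_{q,a}\frac{\theta\mu(q)}{t}\bigl(h(qa)-h(q)\bigr)^2
&\le2\sum_q\mu(q)h(q)(h-\theta Ph)(q)\\
&\le2(\mu-\theta\mu P)h\\
&\le2\eta N.
\end{aligned}
\]
Together with~\eqref{eq:flow}, this gives $|h(qa)-h(q)|\le1/(2N)$ for all $q\in B$ and $a\in\Sigma$.

Let $B_1,\ldots,B_s$ be the connected components of $B$ when directions are ignored.
They are closed under $\Sigma$, and $h\ge1/2$ on the component containing $p$.
Since $p$ was arbitrary, each component is strongly connected.
Reading independent copies of $W$, each of mean length at most $1/\eta$, reaches $p$ in expected time at most $2/\eta=\tau$.

Finally, the states reachable from a given state form a closed set, on which the average of $\mu$ is at least $1$.
So a heavy state is reachable, and a shortest path to one has length less than $n$.
The expected time to reach $B$ is therefore at most $nt^n\le\tau$.
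\end{proof}

In the next two subsections, fix one of these components and call it $B$.
Ranks and classes now refer to the action on $B$.
Let $\alpha$ be the stationary distribution on $B$, and put
\[
r^*=\max\bigl\{\min_w|Bw|,\ |B|-n\bigr\}.
\]
The nonzero entries of $\alpha w$ are the weights of the classes of $w$.
Appending letters replaces these entries by sums of them.

\subsection{Making all classes heavy}

By a \emph{variable word} we mean a random word whose length is chosen independently of its letters.
A product of independent variable words is a variable word, and $\E[\alpha Y]=\alpha$ for every variable word $Y$.

\begin{lemma}[A mixing word]
\label{lem:mixing}
There is a variable word $M$ of length $O(\tau\log N)$ such that, for every $p\in B$, the distribution of $pM$ is at least $\alpha/4$ in every entry and is within $1/(32N)$ of $\alpha$ in total variation.
\end{lemma}

\begin{proof}
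The expected number of visits to $q$ at times $0,\ldots,2\tau-1$ is largest when the walk starts at $q$.
It equals $2\tau\alpha(q)$ when the walk starts from $\alpha$.
From any $p$, the walk reaches $q$ by time $2\tau$ with probability at least $1/2$.
So it makes at least $\tau\alpha(q)$ expected visits to $q$ at times $0,\ldots,4\tau-1$.

Thus a word whose length is uniform in this range takes $p$ to $q$ with probability at least $\alpha(q)/4$.
After $j$ independent such words, the distribution is at least $(1-(3/4)^j)\alpha$.
Take $j=O(\log N)$.
\end{proof}

Put $\pi=1/(8N^4)$.
The next proof multiplies words on the left, as in coupling from the past~\cite{PW}.

\begin{lemma}[From one heavy class to all]
\label{lem:equalize}
Let $\beta\ge1/N$.
Suppose that a random word of length $T$ has a class of weight at least $\beta$ with probability at least $\pi$.
Then, for some $T_1=O(N^8)(T+\tau\log N)$, all classes of a random word of length $T_1$ have weight at least $4\beta/5$ with probability at least $3/4$.
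\end{lemma}

\begin{proof}
Put
\[
\varepsilon=\frac1{10N},\qquad\delta=\frac1{32N^2},
\]
and choose an integer $m=O(N^8)$ with $16/m<\pi\delta\varepsilon^2/4$.
Let $Y=WM$, where $W$ is a random word of length $T$ and $M$ is an independent mixing word.
For a word $u$, define
\[
\sigma(u)=\E_Y\|\alpha Yu-\alpha u\|^2.
\]

For independent copies $Y_1,Y_2,\ldots$ of $Y$, the vectors $\alpha Y_j\cdots Y_1$ form a martingale with Euclidean norm at most $1$.
The expected squared norms of its increments sum to at most $1$.
Hence, for some $j<m$, the word $u=Y_j\cdots Y_1$ satisfies $\E\sigma(u)\le1/m$.
With probability at least $15/16$, we have $\sigma(u)\le16/m$.
Fix such a $u$.

Let $K$ be a class of $u$.
The entries of $\alpha u$ and $\alpha Yu$ at the image of $K$ are $\alpha(K)$ and $(\alpha Y)(K)$.
With probability at least $\pi$, the vector $\alpha W$ has an entry of at least $\beta$.
The word $M$ then takes that state into $K$ with probability at least $\alpha(K)/4$.
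If $\delta\le\alpha(K)<\beta-\varepsilon$, it follows that $\sigma(u)\ge\pi\delta\varepsilon^2/4$, which is false.
So every class of $u$ has weight either less than $\delta$ or at least $\beta-\varepsilon$.

The classes of the first kind have total weight at most $1/(32N)$.
By Lemma~\ref{lem:mixing}, a fresh copy of $Y$ takes a given state into one of them with probability at most $1/(16N)$.
Thus $BY$ avoids them all with probability at least $15/16$.
Markov's inequality also gives $\|\alpha Yu-\alpha u\|\le\varepsilon$ with probability at least $15/16$.
When both events occur, every nonzero entry of $\alpha Yu$ is at least $\beta-2\varepsilon\ge4\beta/5$.

Altogether, the variable word $Yu$ has the required property with probability at least $13/16$.
Its length is at most $T_1=m(T+O(\tau\log N))$, and the property is preserved when it is extended to length $T_1$.
\end{proof}

\subsection{Merging two heavy classes}

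The first lemma is a form of a linear-algebra argument of Pin~\cite{Pin78}, which also underlies the construction in~\cite{MPV}.

\begin{lemma}[A short test word]
\label{lem:test}
Let $u$ have rank $r>r^*$.
For every $S\subseteq B$ of size $r$, there is a word $v$ with $|v|\le n$ and $|Svu|<r$.
\end{lemma}

\begin{proof}
Put $d=|B|-r$, so $d+1\le n$.
Suppose that $|Svu|=r$ whenever $|v|\le d+1$.
In terms of indicator vectors, this says that $\one_Svu=\one_{Bu}$.

Let $F_i$ be the span of the vectors $\one_Sv$ with $|v|\le i$.
Then $F_0\subseteq\cdots\subseteq F_{d+1}$ lie in the space
\[
\{x\in\R^B:xu\in\R\one_{Bu}\},
\]
which has dimension $d+1$.
Since $F_0$ has dimension $1$, we have $F_i=F_{i+1}$ for some $i\le d$.
This space is invariant under all letters, so $\one_Svu$ is a multiple of $\one_{Bu}$ for every word $v$.
Hence $|Sv|\ge r$ for every $v$, although some word has rank less than $r$.
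\end{proof}

Used directly, Lemma~\ref{lem:test} would require a rare word $v$ immediately before a long word $u$, multiplying the length by $t^n$ at each stage.
Passing to pairs of states removes this multiplication.

\begin{lemma}[Doubling a weight]
\label{lem:double}
Suppose that, with probability at least $1/2$, a random word of length $T_1$ has rank greater than $r^*$ and all its classes have weight at least $\gamma$.
Then a random word of length $2T_1+nt^n$ has a class of weight at least $2\gamma$ with probability at least $\pi$.
\end{lemma}

\begin{proof}
There is an $r>r^*$ such that, with probability at least $1/(2N)$, a random word of length $T_1$ has rank exactly $r$ and all its classes have weight at least $\gamma$.

Call a pair of distinct states \emph{weak} if a random word of length $T_1$ merges it with probability at least $1/(2N^3)$.
There are fewer than $N^2/2$ pairs, so such a word merges some pair that is not weak with probability less than $1/(4N)$.
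Therefore some word $u$ of rank $r$ merges only weak pairs.
By Lemma~\ref{lem:test}, every set $S$ of size $r$ has a word $v_S$ of length at most $n$ such that $Sv_S$ either has fewer than $r$ states or contains a weak pair.

Now read a random word.
With probability at least $1/(2N)$, its first $T_1$ letters give $r$ classes, all of weight at least $\gamma$.
Continue reading, and stop when the image of $B$ has fewer than $r$ states or contains a weak pair.
Each further block of $n$ letters begins with the word $v_S$ for the current image $S$ with probability at least $t^{-n}$.
So we stop within $t^n$ blocks with probability at least $1/2$.

If the image still has $r$ states, the next $T_1$ letters merge a weak pair with probability at least $1/(2N^3)$.
Thus two of the $r$ classes are merged within $2T_1+nt^n$ letters with probability at least
\[
\frac1{2N}\cdot\frac12\cdot\frac1{2N^3}=\pi.\qedhere
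\]
\end{proof}

\subsection{Iterating the stages}

\begin{lemma}[Compressing a component]
\label{lem:component}
For some $L=\tau\,2^{O(\log^2N)}$, a random word of length $L$ has rank at most $r^*$ on $B$ with probability at least $1/4$.
\end{lemma}

\begin{proof}
Put $J=\lceil2\log N\rceil$ and $\beta_j=(8/5)^j/N$, so that $\beta_J>1$.
Let $L_0=0$, and let $L_{j+1}=2T_1+nt^n$, where $T_1$ is the length in Lemma~\ref{lem:equalize} for $T=L_j$.
Since $nt^n\le\tau$,
\[
L_{j+1}=O(N^8)(L_j+\tau\log N),
\]
and $L=L_J$ has the stated size.

Suppose that the conclusion fails for this $L$.
Then every random word of length at most $L$ has rank greater than $r^*$ with probability at least $3/4$.
We claim that a random word of length $L_j$ has a class of weight at least $\beta_j$ with probability at least $\pi$.
For $j=0$, some state has weight at least $1/N$.
If the claim holds for $j<J$, then Lemma~\ref{lem:equalize} supplies the hypothesis of Lemma~\ref{lem:double} with $\gamma=4\beta_j/5$, which gives the claim for $j+1$.
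For $j=J$ the claim is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If a random word of length $2\tau$ has deficiency at least $n$ with probability at least $1/2$, we are done.
Otherwise, take $B_1,\ldots,B_s$ from Lemma~\ref{lem:hitting}.

A random word of length $2\tau$ takes a given state into $\bigcup_iB_i$ with probability at least $1/2$.
So a random word $x$ of length $O(\tau\log N)$ takes all states there with probability at least $3/4$.
Let $y$ be a product of $O(\log N)$ independent random words of the length in Lemma~\ref{lem:component}.
With probability at least $3/4$, for every $i$,
\[
|B_iy|\le\max\bigl\{\min_w|B_iw|,\ |B_i|-n\bigr\}.
\]

Suppose that both events occur, so that $|Qxy|\le\sum_i|B_iy|$.
If $|B_iy|\le|B_i|-n$ for some $i$, then $\df(xy)\ge n$.
Otherwise, $y$ has minimum rank on every $B_i$.
These sets are disjoint and closed, so every word has rank at least $\sum_i|B_iy|$ on $Q$.
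Hence $xy$ has minimum rank, and again $\df(xy)\ge n$.

Finally, $|xy|\le t^n2^{O(\log^2N)}$, and extending a word cannot decrease its deficiency.
\end{proof}

\section{Conclusion}

Over a fixed alphabet, the gap between linear and quadratic exponents left by Margolis, Pin, and Volkov closes at the linear end.
Words guaranteeing minimum image on $N$ states have optimal length $t^{N+o(N)}$, matching the elementary bound from counting factors.
The same expression gives the worst-case expected time for random input to reach a minimum image.
For $n$-collapsing words, the optimal length lies between $t^n$ and $t^{2n+o(n)}$.

We have not determined the constant in this last exponent.
The factor two arises because each prefix of $z$ receives its own list, and we do not know whether that is necessary.
We also do not know whether $2^{O(\log^2N)}$ can be replaced by a polynomial in Theorems~\ref{thm:random} and~\ref{thm:minimum}.
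Finally, the word $z$ is obtained probabilistically, and it would be interesting to have an explicit construction of comparable length.

\begin{thebibliography}{99}

\bibitem{SS}
N.~Sauer, M.~G. Stone,
Composing functions to reduce image size,
Ars Combin. 31 (1991) 171--176.

\bibitem{MPV}
S.~W. Margolis, J.-E. Pin, M.~V. Volkov,
Words guaranteeing minimum image,
Internat. J. Found. Comput. Sci. 15 (2004) 259--276.

\bibitem{APV}
D.~S. Ananichev, I.~V. Petrov, M.~V. Volkov,
Collapsing words: a progress report,
Internat. J. Found. Comput. Sci. 17 (2006) 507--518.

\bibitem{Nicol}
J.~W. Nicol,
Further remarks on separating words,
arXiv:2608.30928, 2026.

\bibitem{Gusev}
V.~V. Gusev,
Synchronizing automata with random inputs,
in: Developments in Language Theory, LNCS 8633, Springer, 2014, pp. 68--75.

\bibitem{AKLLR}
R.~Aleliunas, R.~M. Karp, R.~J. Lipton, L.~Lov\'asz, C.~Rackoff,
Random walks, universal traversal sequences, and the complexity of maze problems,
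in: Proc. 20th FOCS, 1979, pp. 218--223.

\bibitem{INW}
R.~Impagliazzo, N.~Nisan, A.~Wigderson,
Pseudorandomness for network algorithms,
in: Proc. 26th STOC, 1994, pp. 356--364.

\bibitem{RV}
E.~Rozenman, S.~Vadhan,
Derandomized squaring of graphs,
in: APPROX--RANDOM 2005, LNCS 3624, Springer, 2005, pp. 436--447.

\bibitem{HPV}
W.~M. Hoza, E.~Pyne, S.~Vadhan,
Pseudorandom generators for unbounded-width permutation branching programs,
in: Proc. 12th ITCS, 2021.

\bibitem{HLW}
S.~Hoory, N.~Linial, A.~Wigderson,
Expander graphs and their applications,
Bull. Amer. Math. Soc. 43 (2006) 439--561.

\bibitem{Pin83}
J.-E. Pin,
On two combinatorial problems arising from automata theory,
Ann. Discrete Math. 17 (1983) 535--548.

\bibitem{Frankl}
P.~Frankl,
An extremal problem for two families of sets,
European J. Combin. 3 (1982) 125--127.

\bibitem{Friedman}
J.~Friedman,
On the road coloring problem,
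Proc. Amer. Math. Soc. 110 (1990) 1133--1135.

\bibitem{PW}
J.~G. Propp, D.~B. Wilson,
Exact sampling with coupled Markov chains and applications to statistical mechanics,
Random Structures Algorithms 9 (1996) 223--252.

\bibitem{Pin78}
J.-E. Pin,
Utilisation de l'alg\`ebre lin\'eaire en th\'eorie des automates,
in: Actes du 1er Colloque AFCET-SMF de Math\'ematiques Appliqu\'ees, 1978, pp. 85--92.

\end{thebibliography}

\end{document}
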